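\documentclass[12pt,reqno]{amsart}

\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Hyperbolicity of Fermat-Waring hypersurfaces]
{An elementary proof of the hyperbolicity of Fermat-Waring hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shiffman and Zaidenberg that a generic
sum of $m\ge 2n-1$ powers of linear forms, of degree $d\ge (m-1)^2$, defines a
hyperbolic hypersurface in $\PP^n$. Cauchy's inequalities take the place of
Nevanlinna theory, and a direct count of parameters takes the place of the
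computation in the Grassmannian. Their theorem on complements follows in the
same way.
\end{abstract}

\maketitle

Hyperbolic hypersurfaces have been known to exist in every projective space
since the work of Masuda and Noguchi \cite{MaNo}. Siu and Yeung \cite{SY}
found examples of degree $16(n-1)^2$ in $\PP^n$ among the Fermat-Waring
hypersurfaces
$$X_h=\Big\{z\in\PP^n:\ \sum_{j=1}^m h_j(z)^d=0\Big\}\,,$$
where $h=(h_1,\dots,h_m):\C^{n+1}\to\C^m$ is linear. Shirosaki \cite{Shr} for
$n\le 4$, and then Shiffman and Zaidenberg \cite{ShZa} for all $n$, lowered
the degree to $4(n-1)^2$. Other hypersurfaces are now known to be hyperbolic
in smaller degrees. Huynh \cite{Hu1} constructed some by deformation, and a
recent preprint of Guo, Hou and Xie \cite{GHX} treats almost every
hypersurface of degree at least $2n-2$ when $n$ is large. (That result does
not cover the $X_h$ considered here, which form a set of measure zero.)

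Our purpose is to simplify the proof of the main theorem of \cite{ShZa}.
Throughout, $n\ge2$, and ``generic'' means outside a proper algebraic subset
of the space $\C^{m(n+1)}$ of linear maps $h$.

\begin{theo}[Shiffman-Zaidenberg]\label{main}
If $m\ge 2n-1$ and $d\ge (m-1)^2$, then $X_h$ is Kobayashi hyperbolic for
generic $h$. The choice $m=2n-1$ gives an algebraic family of hyperbolic
hypersurfaces of degree $4(n-1)^2$.
\end{theo}

The original proof has two parts. The analytic part is quoted from Toda
\cite{To}, Fujimoto \cite{Fu} and Green \cite{Gr1}. Its usual proof goes
through the lemma on the logarithmic derivative and Cartan's truncated second
main theorem \cite{Ca} (see \cite{Hu2} for a recent account); another uses the
Schwarz lemma for jet differentials \cite{SY}. The geometric part computes the
codimension of certain Schubert varieties and compares it with the number of
moduli of linear spaces in a Fermat hypersurface. Below, the analytic part is
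proved directly, by making the functions bounded on a disc and applying
Cauchy's inequalities. The geometric part reduces to the observation that the
relevant lines impose one condition for each of the $m$ forms, while lines in
$\PP^n$ depend on $2n-2$ parameters.

A few more lines give the second theorem of \cite{ShZa}.

\begin{theo}[Shiffman-Zaidenberg]\label{complement}
If $m\ge 2n$ and $d\ge m^2-m+1$, then for generic $h$ the complement
$\PP^n\sm X_h$ is complete hyperbolic and hyperbolically embedded in $\PP^n$.
\end{theo}

Beyond textbook facts, we quote only the two standard criteria that reduce
these statements to the absence of entire curves, i.e., of nonconstant
holomorphic maps from $\C$. Brody's theorem \cite{Br} says that a compact
complex space with no entire curve is hyperbolic. Green's criterion \cite{Gr2}
says that if neither a hypersurface $X\subset\PP^n$ nor its complement
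contains an entire curve, then $\PP^n\sm X$ is complete hyperbolic and
hyperbolically embedded in $\PP^n$. (For both, see also \cite[\S3.6]{Ko}.)

\medskip
We need two lemmas. The first is a form of the result of \cite{To,Fu,Gr1}.
What we contribute is its short proof, whose ingredients are classical. The
Wronskian quotient comes from Cartan \cite{Ca}, the normalization by a
harmonic majorant goes back to F.~and R.~Nevanlinna, and the iteration over
radii is a familiar substitute for Borel's growth lemma. Related ideas appear
in \cite{SY}, where Cauchy's formula is combined with value distribution
theory, in Dyakonov's local $abc$ theorems \cite{Dy}, and in
\cite[\S2.3]{GHX}, where Poisson majorants serve to bound determinants.

\begin{lem}\label{powers}
Let $s\ge3$, let $d_1,\dots,d_s$ be positive integers, and let $f_1,\dots,f_s$
be entire functions with no zero common to all of them. Suppose that the
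functions $g_j=f_j^{d_j}$ have sum zero and that any $s-1$ of them are
linearly independent. Then
$$\theta:=(s-2)\sum_{j=1}^s\frac1{d_j}\ \ge\ 1\,.$$
\end{lem}

\begin{proof}
Put $N=s-2$ and $k=1+2+\dots+N$. Assume that $\theta<1$, so that $d_j>N$ for
all $j$. The Wronskian $W$ of $g_1,\dots,g_{s-1}$ is not identically zero, and
we set
$$G=W\Big/\prod_{j=1}^s f_j^{d_j-N}\,.$$
Since $\sum g_j=0$, any $s-1$ of the $g_j$ have Wronskian $\pm W$. Hence for
every $i$,
\begin{equation}\label{det}
G\,f_i^{d_i-N}
=\pm\det\Big(g_j^{(\nu)}\big/f_j^{d_j-N}\Big)_{0\le\nu\le N,\ j\ne i}\ .
\end{equation}
By the Leibniz rule, the $(\nu,j)$ entry is a sum of $d_j^{\,\nu}$ products
$f_j^{(\nu_1)}\cdots f_j^{(\nu_N)}$ with $\nu_1+\dots+\nu_N=\nu$. So the right
side is entire. As some $f_i$ is nonzero at each point, $G$ is entire too.
After a translation, we may assume that $G(0)\ne0$.

The function $u=\log\max_j|g_j|$ is continuous and subharmonic. Let $T(r)$ be
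its mean on the circle $|z|=r$. Fix $0\le r<R$, and choose a holomorphic
function $p$ on the disc $|z|<R$ whose real part is the Poisson integral of
the boundary values of $u$. Then $u\le\re p$ on the disc, and the mean of
$\re p$ on $|z|=r$ is $\re p(0)=T(R)$.

Replace $f_j$ by $\wt f_j=e^{-p/d_j}f_j$, so that $|\wt f_j|\le1$ on the disc.
The functions $\wt g_j=e^{-p}g_j$ still have sum zero, so \eqref{det} holds
for them. The numerator of $G$ is multiplied by $e^{-(s-1)p}$ and the
denominator by $e^{-(s-\theta)p}$, so $G$ becomes $\wt G=e^{(1-\theta)p}G$. On
the circle $|z|=r$, Cauchy's inequalities give
$|\wt f_j^{(\nu)}|\le\nu!\,(R-r)^{-\nu}$, and therefore by \eqref{det},
$$|G\,g_i|\,e^{-\theta\re p}=|\wt G|\,|\wt f_i|^{d_i}
\le|\wt G|\,|\wt f_i|^{d_i-N}\le C\,(R-r)^{-k}\,,$$
where $C$ depends only on $s$ and the $d_j$. Take the maximum over $i$, take
logarithms, and average over the circle. The mean of $\log|G|$ is at least
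$\log|G(0)|$, so we obtain
\begin{equation}\label{radii}
T(r)-\theta\,T(R)\le C_1-k\log(R-r)\qquad(0\le r<R)\,,
\end{equation}
with $C_1=\log C-\log|G(0)|$ independent of $r$ and $R$.

Now let $L>0$ and $r_i=(1-2^{-i})L$. Apply \eqref{radii} to the radii
$r_i<r_{i+1}$, multiply by $\theta^i$, and sum over $i\ge0$. Since $\theta<1$
and $T$ is bounded on $[0,L]$, the left side telescopes to $T(0)$. Thus
$$T(0)\le\sum_{i\ge0}\theta^i\big(C_1+k(i+1)\log2\big)
-\frac{k}{1-\theta}\,\log L\,.$$
The series converges and does not depend on $L$. Letting $L\to\infty$ gives a
contradiction.
\end{proof}

The second lemma is the classical incidence count for lines on a hypersurface,
adapted to linear maps.

\begin{lem}\label{count}
Let $Z\subset\C^m\times\C^m$ be an algebraic set of codimension greater than
$2n-2$. For generic $h$, no linear subspace $E\subset\C^{n+1}$ of dimension at
least $2$ satisfies $h(E)\times h(E)\subset Z$.
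\end{lem}

\begin{proof}
Let $\Sigma$ be the set of pairs $(v,w)$ of vectors in $\C^{n+1}$ whose
$2\times(n+1)$ matrix has the $2\times2$ identity as a submatrix. Then
$\dim\Sigma=2n-2$, and by row reduction every such $E$ contains a pair from
$\Sigma$. For each $(v,w)\in\Sigma$ the linear map $h\mapsto(h(v),h(w))$ is
onto, so the preimage of $Z$ has codimension greater than $2n-2$. Hence
$$\{(v,w,h):\ (v,w)\in\Sigma,\ (h(v),h(w))\in Z\}$$
has dimension less than $m(n+1)$, and its projection to the space of maps $h$
is not Zariski dense.
\end{proof}

\smallskip\noindent{\it Proof of Theorem \ref{main}:\/}
For a nonempty set $I\subset\{1,\dots,m\}$, put
$$Z_I=\Big\{(x,y)\in\C^I\times\C^I:\ x\wedge y=0,\ \
\sum_{j\in I}x_j^d=\sum_{j\in I}y_j^d=0\Big\}\,.$$
Every point of $Z_I$ has the form $(c,tc)$ or $(0,c)$, with $t\in\C$ and $c$
on the hypersurface $\sum c_j^d=0$ in $\C^I$. So $\dim Z_I\le|I|$. Let
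$Z\subset\C^m\times\C^m$ be the union of the products
$Z_{I_1}\times\dots\times Z_{I_l}$ over all partitions $I_1,\dots,I_l$ of
$\{1,\dots,m\}$. Then $\dim Z\le m$, so $Z$ has codimension at least $m>2n-2$.
A generic $h$ satisfies the conclusion of Lemma~\ref{count}, and it is
injective because $m\ge n+1$. Fix such an $h$.

Suppose that $X_h$ contains an entire curve. Lift it to a holomorphic map
$F:\C\to\C^{n+1}\sm\{0\}$, and let $E$ be the linear span of $F(\C)$; then
$\dim E\ge2$. As in \cite{Gr1,ShZa}, we group the functions $h_j\circ F$ by
proportionality. This gives a partition $I_1,\dots,I_l$, constants $c_j$, and
nonzero, pairwise nonproportional entire functions $\phi_1,\dots,\phi_l$ with
$h_j\circ F=c_j\phi_\al$ for $j\in I_\al$. (If $h_j\circ F\equiv0$, put $j$ in
any block and take $c_j=0$.) Thus
\begin{equation}\label{sum}
\sum_{j=1}^m(h_j\circ F)^d=\sum_{\al=1}^l a_\al\phi_\al^d\,,
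\qquad a_\al=\sum_{j\in I_\al}c_j^d\,,
\end{equation}
and by linearity
\begin{equation}\label{span}
h(E)\subset\prod_{\al=1}^l\C\cdot(c_j)_{j\in I_\al}\,.
\end{equation}

The powers $\phi_1^d,\dots,\phi_l^d$ are linearly independent. Indeed, they
are nonzero and pairwise nonproportional, so a shortest linear relation among
them would have $s$ terms with $3\le s\le m$. Absorb its coefficients into the
$s$ functions $\phi_\al$ involved, and divide these by an entire function
having exactly their common zeros, counted with multiplicity. Lemma
\ref{powers}, with all $d_j=d$, then gives $d\le s(s-2)<(m-1)^2$, contrary to
hypothesis.

The left side of \eqref{sum} vanishes, so every $a_\al$ is zero. By
\eqref{span}, $h(E)\times h(E)\subset Z$, which contradicts the choice of $h$.
Hence $X_h$ contains no entire curve, and Brody's theorem completes the
proof.\qed

\bigskip\noindent{\it Proof of Theorem \ref{complement}:\/}
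Define $Z'$ in the same way as $Z$, except that on any one block $I$ of the
partition we require only $x\wedge y=0$. This factor has dimension $|I|+1$, so
$Z'$ has codimension at least $m-1>2n-2$. Take $h$ generic, so that it is
injective, the conclusion of Lemma~\ref{count} holds for $Z'$, and, by Theorem
\ref{main}, $X_h$ contains no entire curve. By Green's criterion, it remains
to exclude an entire curve in $\PP^n\sm X_h$.

Given such a curve, define $F$, $E$, $\phi_\al$ and $a_\al$ as above. The
function \eqref{sum} now has no zeros, so it equals $\phi_0^d$ for a zero-free
entire function $\phi_0$. We claim that $\phi_0$ is proportional to one of
$\phi_1,\dots,\phi_l$. If not, take a shortest linear relation among the
dependent functions $\phi_0^d,\dots,\phi_l^d$. Relations with at most $m$
terms are excluded as before, so this one has $m+1$ terms and involves
$\phi_0^d$. That term has no zeros, and it is therefore a $D$-th power for
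every positive integer $D$. Lemma~\ref{powers} gives
$$(m-1)\Big(\frac md+\frac1D\Big)\ge1\,.$$
Letting $D\to\infty$, we get $d\le m(m-1)$, and this contradiction proves the
claim.

Since $\phi_1^d,\dots,\phi_l^d$ are linearly independent, all but one of the
$a_\al$ in \eqref{sum} must vanish. Then $h(E)\times h(E)\subset Z'$ by
\eqref{span}, contrary to the choice of $h$.\qed

\begin{rem}
The count of parameters is sharp in both theorems. Let $\zeta^d=-1$. If
$m=2n-2$, the equations $h_{2i-1}=\zeta h_{2i}$, $1\le i\le n-1$, define a
linear space of positive dimension in $X_h$, whatever the degree $d$. If
$m=2n-1$ and $h$ is generic, the same equations define a line on which
$\sum h_j^d=h_m^d$. This line meets $X_h$ in a single point, so
$\PP^n\sm X_h$ contains a copy of $\C$.
\end{rem}

\end{document}
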